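\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bmu}{\bm\mu}
\newcommand{\bnu}{\bm\nu}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
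\newcommand{\cN}{\mathcal N}
\newcommand{\Leb}{\mathscr L}
\newcommand{\Hau}{\mathscr H}
\newcommand{\rest}{\llcorner}
\newcommand{\wto}{\stackrel{*}{\rightharpoonup}}

\title[Non-crossing decompositions of planar vector measures]{On non-crossing decompositions of vector measures on $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonicatto and Gusev proved that a finite planar vector measure whose divergence is a finite measure is a superposition, without cancellations, of simple curves. Such curves may cross each other and are not unique. We prove that every measure of this kind is a superposition, without cancellations, of curves which cross neither themselves nor each other. If no positive flux passes through a single point, as is the case for locally square integrable fields, we prove that there is exactly one decomposition into simple curves which are pairwise disjoint or nested. Without this hypothesis a decomposition into simple non-crossing curves may fail to exist, and it may fail to be unique.
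\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the solutions of
\begin{equation}\label{e-div}
\dive\bmu=\rho\qquad\text{in }\mathscr D'(\R^2),
\end{equation}
where $\bmu$ is a finite $\R^2$-valued Borel measure and $\rho$ is a finite signed Borel measure. The basic solutions come from curves. A Lipschitz curve $\gamma\colon[0,1]\to\R^2$ with endpoints $\gamma_-:=\gamma(0)$ and $\gamma_+:=\gamma(1)$ induces a measure $\bmu_\gamma$ by
\[
\langle\bmu_\gamma,\Phi\rangle:=\int_0^1\Phi(\gamma(t))\cdot\gamma'(t)\,dt,\qquad \Phi\in C_0(\R^2;\R^2),
\]
and $\dive\bmu_\gamma=\delta_{\gamma_-}-\delta_{\gamma_+}$.

Let $\Gamma$ be the set of Lipschitz curves with constant speed $\ell(\gamma)>0$, with the uniform distance. We split it into the set $\Gamma_c$ of \emph{closed} curves ($\gamma_-=\gamma_+$) and the set $\Gamma_o$ of \emph{open} curves ($\gamma_-\ne\gamma_+$). A \emph{decomposition} of $\bmu$ is a non-negative Borel measure $\eta$ on $\Gamma$ such that
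\begin{equation}\label{e-dec}
\bmu=\int_\Gamma\bmu_\gamma\,d\eta(\gamma),\qquad \|\bmu\|=\int_\Gamma\ell(\gamma)\,d\eta(\gamma),\qquad \|\dive\bmu\|=2\eta(\Gamma_o),
\end{equation}
where $\|\cdot\|$ is the total variation norm. The last two conditions exclude cancellations, so that
\begin{equation}\label{e-dec2}
\bmu=\int\bmu_\gamma\,d\eta,\qquad|\bmu|=\int|\bmu_\gamma|\,d\eta,\qquad|\dive\bmu|=\int|\dive\bmu_\gamma|\,d\eta .
\end{equation}

Bonicatto and Gusev \cite{BG} showed that every solution of \eqref{e-div} can be decomposed into simple curves (see Theorem~\ref{t-BG} below). Their theorem describes each curve separately. It says nothing about the position of the curves relative to each other, and it does not single out a decomposition. We address both questions.

A curve is \emph{simple} if it is injective, or if it is closed and injective on $[0,1)$. The \emph{interior} $\gamma^\circ$ of $\gamma$ is the set $\gamma((0,1))$ if $\gamma$ is open and the set $\gamma([0,1])$ if $\gamma$ is closed.

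\begin{definition}\label{d-nc}
A family $\cG\subset\Gamma$ is \emph{non-crossing} if for any distinct $\gamma_1,\dots,\gamma_k\in\cG$, $k\ge1$, and any $\eps>0$ there are pairwise disjoint simple continuous curves $\tilde\gamma_1,\dots,\tilde\gamma_k$ such that $\|\tilde\gamma_i-\gamma_i\|_\infty<\eps$ and $\tilde\gamma_i$ is closed whenever $\gamma_i$ is.

The family is \emph{laminar} if its curves are simple and the interiors of any two of them are either disjoint or nested. A decomposition is called non-crossing, or laminar, if it is concentrated on such a family.
\end{definition}

Thus non-crossing curves may touch and overlap, but any finite number of them can be pulled apart. Laminar families are non-crossing (Remark~\ref{r-lam}).

Recall that the \emph{subcurrents} of $\bmu$ are the measures $g\bmu$ with $0\le g\le1$.

\begin{definition}\label{d-bottle}
A point $x$ is a \emph{bottleneck} of $\bmu$ if $\bmu$ has subcurrents $\bnu_1,\bnu_2$ whose divergences are finite measures with $\dive\bnu_1(\{x\})>0>\dive\bnu_2(\{x\})$.
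\end{definition}

In other words, a positive flux both enters and leaves the point $x$. By Lemma~\ref{l-crit}, $x$ is not a bottleneck if
\begin{equation}\label{e-crit}
\liminf_{r\to0}\frac{|\bmu|(B_r(x))}{r}\le|\rho(\{x\})| .
\end{equation}
This holds at every point when $\bmu=b\Leb^2$ with $b\in L^2_{\rm loc}$. It also allows for radial point sources and for many singular measures. Our result is the following.

\begin{mthm}
Let $\bmu$ and $\rho$ be finite measures solving \eqref{e-div}.
\begin{enumerate}
\item[(i)] $\bmu$ has a non-crossing decomposition.
\item[(ii)] $\bmu$ has a decomposition into simple curves in which the open curves form a non-crossing family, and so do the closed curves.
\item[(iii)] If $\bmu$ has no bottlenecks, then it has a laminar decomposition. This decomposition is unique, up to the choice of base points on the closed curves.
\end{enumerate}
\end{mthm}

One might hope that every $\bmu$ has a decomposition which is simple and non-crossing at the same time, and that it is unique. Both statements are false. Existence fails for a field with $|b(x)|\le C/|x|$ and a single bottleneck (Example~\ref{x-1}). Hence (i) and (ii) cannot be merged, and $L^2$ cannot be replaced above by any $L^p$ with $p<2$. Uniqueness fails in Example~\ref{x-2}. Moreover, even when $\rho=0$ and there are no bottlenecks, almost all pairs of curves in a decomposition into simple curves may cross (Example~\ref{x-3}). So (iii) does make a selection. We do not propose a canonical selection in the presence of bottlenecks.

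Decompositions into curves go back to Smirnov \cite{Smi}, who also showed that in dimension $d\ge3$ curves of finite length do not suffice for \eqref{e-dec2}. His theory was extended to metric spaces in \cite{PS12,PS13} and to locally normal currents in \cite{ARV}. The planar theorem for $\rho=0$ was obtained independently of \cite{BG} in \cite{BVH}. In that case $\bmu$ has a stream function, and non-crossing curves can be read off its superlevel sets by means of \cite{ACMM}. We do not regard this case of (i) and (ii) as new, and we recall it in the Appendix. Disjoint integral curves are likewise obtained from level sets for bounded divergence-free fields \cite{ABC} and for steady nearly incompressible fields \cite{BiG}. In any dimension, ``untangled'' representations were constructed in \cite{BB} under a local condition which holds for nearly incompressible $\mathrm{BV}$ fields. For a general solution of \eqref{e-div} neither a stream function nor such regularity is available.

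To prove (i) we approximate $\bmu$ by disjoint simple polygons. The uncrossing used here is a standard device for flows on embedded graphs (see e.g.\ \cite{Sch}), and Definition~\ref{d-nc} with $k=1$ is the notion of a weakly simple curve \cite{CEX}. The difficulty is that mass may escape along open polygons which become longer and longer, such as spirals. We close these polygons by paths which avoid a slowly growing set of short ones, and we uncross them again. This produces Jordan curves, and long Jordan curves carry no mass in the limit.

For (iii) we first show that, without bottlenecks, the curves of a non-crossing decomposition do not branch. The argument is in the spirit of Moore's theorem on triods \cite{Moo}. The central step is then that any two non-crossing decompositions follow the same trajectories (Section~\ref{s-barrier}). It remains to decide how sources are paired with sinks along a trajectory. The nested pairing is found by minimizing a concave function of the length, an idea borrowed from optimal transport \cite{McC,BGMS}.

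\subsection{Application to integral curves of rough fields}
Part (iii) provides a substitute for the level sets of a stream function. It applies, in particular, to every $b\in L^1\cap L^2_{\rm loc}$ whose divergence is a finite measure.

\begin{corollary}\label{c-leaves}
If $\bmu$ solves \eqref{e-div} and has no bottlenecks, then $|\bmu|$ is concentrated on a disjoint union of leaves tangent to $\bmu$. Each leaf is a rectifiable Jordan curve or an increasing union of interiors of simple open curves. If a bounded Borel function $g$ is constant on each leaf, then $\dive(g\bmu)$ is a measure and $|\dive(g\bmu)|\le(\sup|g|)\,|\rho|$.
\end{corollary}

\section{Preliminaries and notation}

\subsection{General notation}
We write $\Leb^d$ for the Lebesgue measure, $\Hau^1$ for the length measure and $\one_A$ for the indicator of $A$. Narrow convergence means convergence against bounded continuous functions. We use the standard projection and selection theorems \cite[18.1, 18.10, 18.18]{Kec}. In particular, whenever we choose a time or a subpath for each curve, the choice is made measurably by the Jankov--von Neumann theorem.

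\subsection{Curves and decompositions}
The image of a path $\alpha$ is denoted by $[\alpha]$. From now on curves are parametrized by arclength, and they are rescaled affinely to $[0,1]$ when they are regarded as elements of $C([0,1];\R^2)$. Closed curves are extended periodically. We put
\[
I_\gamma:=(0,\ell(\gamma))\quad\text{for }\gamma\in\Gamma_o,\qquad I_\gamma:=\R\quad\text{for }\gamma\in\Gamma_c,
\]
so that $\gamma^\circ=\gamma(I_\gamma)$. A \emph{subpath} of $\gamma$ is its restriction to a compact subinterval of $\bar I_\gamma$.

Write $\bmu=\tau|\bmu|$ with a Borel unit vector field $\tau$. A decomposition $\eta$ is $\sigma$-finite. Testing \eqref{e-dec} with $\tau$ shows, as in \cite[Section~9]{BG}, that $\eta$-a.e.\ curve is \emph{tangent} to $\bmu$, meaning that $\gamma'=\tau(\gamma)$ a.e., and that
\begin{equation}\label{e-length}
|\bmu|(A)=\int\Leb^1\{t\in(0,\ell(\gamma)):\gamma(t)\in A\}\,d\eta(\gamma)\qquad\text{for Borel }A.
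\end{equation}
The initial and the final points of the open curves are distributed according to the mutually singular measures $\rho^+$ and $\rho^-$. A measure $\bnu$ is a subcurrent of $\bmu$ if and only if $\|\bmu\|=\|\bnu\|+\|\bmu-\bnu\|$, see \cite[Section~9]{BG}.

\begin{lemma}\label{l-local}
Let $\eta$ be a decomposition of $\bmu$, let $O$ be open and let $A$ be Borel. If $\eta$-a.e.\ curve avoids $O\cap\partial A$, then $\dive(\one_A\bmu)=\one_A\dive\bmu$ in $O$.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(O)$ and let $\gamma$ avoid $O\cap\partial A$. Near each time, $(\one_A\phi)\circ\gamma$ coincides with $\phi\circ\gamma$ or with $0$. Hence $\int_A\nabla\phi\cdot d\bmu_\gamma=(\one_A\phi)(\gamma_+)-(\one_A\phi)(\gamma_-)$, and we integrate in $\eta$.
\end{proof}

\subsection{Crossings}
Two paths $\alpha,\beta$ \emph{cross} if there is $\eps>0$ such that any continuous paths which are uniformly $\eps$-close to $\alpha$ and $\beta$, respectively, intersect. Two curves of $\Gamma$ cross if some of their subpaths do. The following facts are immediate.
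\begin{itemize}
\item Distinct curves of a non-crossing family do not cross.
\item Curves with disjoint interiors do not cross.
\item The crossing pairs form a relatively open subset of each of the sets $\Gamma_o\times\Gamma_o$, $\Gamma_o\times\Gamma_c$ and $\Gamma_c\times\Gamma_c$.
\end{itemize}

\begin{remark}\label{r-lam}
Take finitely many curves of a laminar family and shorten the open ones slightly at both ends. They then lie on finitely many disjoint compact arcs and Jordan curves. By the Schoenflies theorem each of these has a thin collar, in which we can push the curves to different levels. Hence laminar families are non-crossing.
\end{remark}

\subsection{Bottlenecks}
If $\bmu$ has no bottlenecks, the same is true of its multiples and of those of its subcurrents whose divergence is a finite measure.

\begin{lemma}\label{l-crit}
If \eqref{e-crit} holds, then $x$ is not a bottleneck.
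\end{lemma}

\begin{proof}
Let $\bnu$ be a subcurrent whose divergence is a finite measure. Testing with smooth approximations of $y\mapsto(1-|y-x|/r)^+$ and letting $r\to0$, we get
\[
|\dive\bnu(\{x\})|+|\dive(\bmu-\bnu)(\{x\})|\le\liminf_{r\to0}r^{-1}|\bmu|(B_r(x))\le|\rho(\{x\})|.
\]
So $\dive\bnu(\{x\})$ lies between $0$ and $\rho(\{x\})$.
\end{proof}

For $b\in L^2_{\rm loc}$ we have $\int_{B_r(x)}|b|=o(r)$ by the Cauchy--Schwarz inequality, so \eqref{e-crit} holds everywhere.

\begin{lemma}\label{l-nobottle}
Suppose that $\bmu$ has no bottlenecks and let $\eta$ be a decomposition of $\bmu$.
\begin{enumerate}
\item[(a)] $\eta\{\gamma:x\in\gamma^\circ\}=0$ for every $x\in\R^2$.
\item[(b)] $|\bmu|(E)=0$ for every Borel set $E$ with $\Hau^1(E)<\infty$.
\item[(c)] Let $O$ be open, $A$ Borel, and let $x\in O$ satisfy $\rho(\{x\})=0$. If $\dive(\one_A\bmu)=\one_A\rho$ in $O\setminus\{x\}$, then the same holds in $O$.
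\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise there is a set of curves, of finite positive measure, with $x$ in their interior. On each of them choose a subpath of length at most $\ell(\gamma)$ which starts at $x$ and ends elsewhere. By \eqref{e-length} the superposition of these subpaths is a subcurrent, and its divergence has a positive atom at $x$. Subpaths ending at $x$ give a negative atom. So $x$ is a bottleneck.

(b) Let $N(\gamma,x)$ be the number of $t\in(0,\ell(\gamma))$ with $\gamma(t)=x$. By \eqref{e-length}, the area formula and (a), we have $|\bmu|(E)=\int_E\int N(\gamma,x)\,d\eta\,d\Hau^1(x)=0$.

(c) Take $\chi\in C_c^\infty(O;[0,1])$ equal to $1$ near $x$, and put $\bnu:=\chi\one_A\bmu$. The distribution $T:=\dive\bnu-\chi\one_A\rho-\one_A\nabla\chi\cdot\bmu$ is supported in $\{x\}$. Let $\phi$ be a test function with $\phi(x)=0$. Multiplying it by a cut-off function at scale $r$ around $x$ does not change $T(\phi)$, and the product has size $O(r)$ and bounded gradient. Hence $|T(\phi)|\le C(|\bmu|(B_r(x))+r)$, which tends to $0$ by (b). So $T=c\delta_x$. The divergences of the subcurrents $\bnu$ and $\bmu-\bnu$ are thus measures with atoms $c$ and $-c$ at $x$, which forces $c=0$.
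\end{proof}

\subsection{Results from the literature}

\begin{theorem}[{\cite[Main Theorem]{BG}}]\label{t-BG}
For every solution of \eqref{e-div} there is a measure $\eta$ on Lipschitz curves such that \eqref{e-dec2} holds and $\eta$-a.e.\ $\bmu_\gamma$ is induced by a Lipschitz curve $[0,1]\to\R^2$ which is injective on $[0,1)$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 3.8]{PS12}}]\label{t-PS}
Every solution $\bmu$ of \eqref{e-div} has a divergence-free subcurrent $\bnu$ such that $\bmu-\bnu$ has no non-zero divergence-free subcurrent.
\end{theorem}

The next statement is a consequence of Kellerer's duality theorem.

\begin{theorem}[{\cite[Proposition 2.1]{BGMS}}]\label{t-Kel}
Let $m$ be a finite Borel measure on a Polish space $X$ and let $B\subset X\times X$ be Borel. Either $B\subset(N\times X)\cup(X\times N)$ for some $m$-null set $N$, or $\pi(B)>0$ for some measure $\pi$ with both marginals equal to $m$.
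\end{theorem}

\section{Disjoint polygons and their limits}

A sequence of measures $\eta_n$ on $\Gamma$ is a \emph{recovery sequence} for $\bmu$ if
\[
\int\bmu_\gamma\,d\eta_n\wto\bmu,\qquad\limsup_n\int\ell\,d\eta_n\le\|\bmu\|,\qquad\limsup_n2\eta_n(\Gamma_o)\le\|\dive\bmu\|.
\]
Let $\lambda_n$ be the measure on $\R^2$ given by the right-hand side of \eqref{e-length} with $\eta_n$ in place of $\eta$. Every weak* limit point of $(\lambda_n)$ dominates $|\bmu|$, so the bound on the masses gives
\begin{equation}\label{e-tight}
\lambda_n\to|\bmu|\quad\text{narrowly}.
\end{equation}
For the same reason $\int_{\Gamma_o}(\delta_{\gamma_-}+\delta_{\gamma_+})\,d\eta_n\to|\dive\bmu|$ narrowly.

\begin{lemma}[Uncrossing]\label{l-uncross}
Let $\cA$ be a finite list of polygonal curves in an open set $O$, and let $\eps>0$. There is a finite family $\cA'$ of pairwise disjoint simple polygonal curves in $O$, with the same number of open curves, such that
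\[
\sum_{\cA'}\ell(\gamma)\le\sum_{\cA}\ell(\gamma)+\eps,\qquad\Big|\sum_{\cA'}\langle\bmu_\gamma,\Phi\rangle-\sum_{\cA}\langle\bmu_\gamma,\Phi\rangle\Big|\le\eps\|\Phi\|_{C^1}\quad\text{for all }\Phi\in C^1_c .
\]
\end{lemma}

\begin{proof}
Subdivide the edges and move the vertices slightly, so that the only multiple points are finitely many transversal double points inside edges. In a small disc centred at such a point the curves trace two diameters. Replace them by the two disjoint segments which join the entry point of each diameter to the exit point of the other. The result is a compact oriented polygonal $1$-manifold with the same number of boundary points. Let $\cA'$ consist of its components.
\end{proof}

\begin{lemma}\label{l-approx}
Every solution of \eqref{e-div} has a recovery sequence $\eta_n=w_n\sum_{\gamma\in\cA_n}\delta_\gamma$, where $w_n>0$ and $\cA_n$ is a finite family of pairwise disjoint simple polygonal curves.
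\end{lemma}

\begin{proof}
Restrict the measure of Theorem~\ref{t-BG} to $\{\|\bmu_\gamma\|>1/k\}$, where it is finite, and sample from it independently. Replace each sampled curve by one which is injective on $[0,1)$ and induces the same measure; its length is then $\|\bmu_\gamma\|$. The law of large numbers and a diagonal argument in $k$ give a recovery sequence whose terms are finite sums of equally weighted Dirac masses. Replace the curves by sufficiently fine inscribed polygons and apply Lemma~\ref{l-uncross}.
\end{proof}

We pass to the limit in the locally compact space
\[
Z:=\{(\gamma,l)\in C([0,1];\R^2)\times[0,\infty):\Lip\gamma\le l\},
\]
into which $\Gamma$ is mapped by $\gamma\mapsto(\gamma,\ell(\gamma))$. The sets $\{|\gamma_-|+l\le R\}$ are compact, and $(\gamma,l)\mapsto\langle\bmu_\gamma,\Phi\rangle$ is continuous on $Z$ for each $\Phi\in C_0$. The first limit lemma follows the usual construction for acyclic currents \cite{Smi,PS12}.

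\begin{lemma}[Limits of open curves]\label{l-open}
Let $(\eta_n)$ be a recovery sequence for $\bmu$. Along a subsequence, $\eta_n\rest\Gamma_o$ converges narrowly to a measure $\eta^o$ on $\Gamma_o$. Setting $\bmu^o:=\int\bmu_\gamma\,d\eta^o$ and $\bnu:=\bmu-\bmu^o$, we have the following.
\begin{enumerate}
\item[(a)] $\eta^o$ is a decomposition of $\bmu^o$, $\dive\bnu=0$ and $\|\bmu\|=\|\bmu^o\|+\|\bnu\|$.
\item[(b)] There are $L_n\to\infty$ such that $\eta_n':=\eta_n\rest(\Gamma_c\cup\{\ell>L_n\})$ satisfies $\int\bmu_\gamma\,d\eta_n'\wto\bnu$ and $\limsup_n\int\ell\,d\eta_n'\le\|\bnu\|$.
\item[(c)] If $\eta_n$ is concentrated on $\cA_n$, then $\eta^o$-a.e.\ curve is the uniform limit of a sequence $\gamma_n\in\cA_n\cap\Gamma_o$ with bounded lengths.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $\eta_n\rest\Gamma_o$ the initial points are tight, and so are the lengths by Chebyshev's inequality. Hence the images of these measures in $Z$ converge narrowly, along a subsequence, to some $\hat\eta$ with $m:=\int l\,d\hat\eta\le\|\bmu\|$. Let $\eta^o$ be its first marginal. Each neighbourhood of a point of the support of $\hat\eta$ is charged for all large $n$, which gives (c). In the limit
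\[
\rho=\int(\delta_{\gamma_-}-\delta_{\gamma_+})\,d\eta^o,\qquad 2\|\eta^o\|\le\|\rho\|.
\]
So $\eta^o$-a.e.\ curve has distinct endpoints, $2\|\eta^o\|=\|\rho\|$ and $\dive\bnu=0$.

For all but countably many $L$, the $\eta_n$-integrals of $\bmu_\gamma$ and $\ell$ over $\Gamma_o\cap\{\ell\le L\}$ converge to the $\hat\eta$-integrals of $\bmu_\gamma$ and $l$ over $\{l\le L\}$. If $L=L_n$ tends to infinity slowly enough through such values, they converge to $\bmu^o$ and $m$. Thus $\int\bmu_\gamma\,d\eta_n'\wto\bnu$ and
\[
\|\bnu\|\le\limsup_n\int\ell\,d\eta_n'\le\|\bmu\|-m,\qquad\|\bmu^o\|\le\int\operatorname{length}(\gamma)\,d\hat\eta\le m .
\]
Since $\|\bmu\|\le\|\bnu\|+\|\bmu^o\|$, all these inequalities are equalities. In particular $\hat\eta$-a.e.\ $\gamma$ has length $l$, hence constant speed. This proves (a) and (b).
\end{proof}

The second lemma says that neither very short nor very long Jordan curves carry mass in the limit.

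\begin{lemma}[Limits of Jordan curves]\label{l-closed}
Let $\dive\bnu=0$ and let $(\zeta_n)$ be a recovery sequence for $\bnu$, with $\zeta_n$ concentrated on a set $\cB_n$ of simple closed polygons. After passing to a subsequence, there is a decomposition $\zeta$ of $\bnu$ such that $\zeta$-a.e.\ curve is the uniform limit of a sequence $\gamma_n\in\cB_n$.
\end{lemma}

\begin{proof}
For $0<a<b$, the curves with $a\le\ell\le b$ have bounded total weight. Those among them which start outside $B_{R+b}(0)$ have weight at most $a^{-1}\lambda_n(\R^2\setminus B_R(0))$. By \eqref{e-tight} we can therefore find a subsequence and a measure $\hat\zeta$ on $Z\cap\{l>0\}$ such that the images of $\zeta_n$ converge narrowly to $\hat\zeta$ on $\{a\le l\le b\}$, for all $a,b$ outside a countable set. Moreover $\int l\,d\hat\zeta\le\|\bnu\|$.

For a simple closed polygon $\gamma$ and $\Phi\in C_c^1$, Green's formula gives
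\[
|\langle\bmu_\gamma,\Phi\rangle|\le\min\{\ell(\gamma)^2\|\curl\Phi\|_\infty,\ \|\curl\Phi\|_{L^1}\}.
\]
Applying this to the curves with $\ell<a$ or $\ell>b$, we obtain
\[
\Big|\langle\bnu,\Phi\rangle-\int_{\{a\le l\le b\}}\langle\bmu_\gamma,\Phi\rangle\,d\hat\zeta\Big|\le\big(a\|\curl\Phi\|_\infty+b^{-1}\|\curl\Phi\|_{L^1}\big)\|\bnu\|.
\]
Hence $\bnu=\int\bmu_\gamma\,d\hat\zeta$. As before it follows that $\int l\,d\hat\zeta=\|\bnu\|$ and that $\hat\zeta$-a.e.\ $\gamma$ has length $l$. Let $\zeta$ be the first marginal of $\hat\zeta$.
\end{proof}

\section{Measures as superposition of non-crossing curves}

\begin{proof}[Proof of Main Theorem (i)]
Take $\eta_n$, $w_n$, $\cA_n$ from Lemma~\ref{l-approx}, and $\eta^o$, $\bnu$, $L_n$ from Lemma~\ref{l-open}. Call an open curve of $\cA_n$ \emph{long} if its length exceeds $L_n$. The total weight of the long curves is $W_n\le C/L_n$.

\emph{Step 1. Guards.} Let $\cG_o\subset\Gamma_o$ be a set of full $\eta^o$-measure whose curves have the property in Lemma~\ref{l-open}(c). Let $(\sigma_i)$ be a dense sequence in $\cG_o$, and choose $\sigma_i^n\in\cA_n\cap\Gamma_o$ with $\sigma_i^n\to\sigma_i$ and $\sup_n\ell(\sigma_i^n)<\infty$. Let $k_n\to\infty$ so slowly that
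\[
K_n:=\sum_{i\le k_n}\ell(\sigma_i^n)=o(L_n).
\]
We call $\sigma_1^n,\dots,\sigma_{k_n}^n$ the \emph{guards}; there are none if $\cG_o$ is empty. For large $n$ no guard is long.

\emph{Step 2. Closing the long curves.} Let $\gamma\in\cA_n$ be long. The guards are disjoint polygonal arcs which miss $\gamma$. So they lie in the interiors of disjoint closed polygonal discs which miss $\gamma$ and have total perimeter at most $2K_n+1$. Follow the segment from $\gamma_+$ to $\gamma_-$. On reaching one of the discs, go along its boundary to the last point of the segment in that disc, and then continue. This return path avoids the guards and has length at most $|\gamma_+-\gamma_-|+2K_n+1$.

For every $R$, the distance $|\gamma_+-\gamma_-|$ is at most $2R$ plus the length of $\gamma$ outside $B_R(0)$. So the total length of the return paths, multiplied by $w_n$, is at most
\[
W_n(2K_n+1+2R)+\lambda_n(\R^2\setminus B_R(0)).
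\]
By \eqref{e-tight} this tends to $0$ if we let $n\to\infty$ and then $R\to\infty$.

\emph{Step 3. Uncrossing again.} Consider the closed curves of $\cA_n$ together with the long curves closed by their return paths, each with weight $w_n$. By Step 2 and Lemma~\ref{l-open}(b) they give a recovery sequence for $\bnu$. They all lie in the complement of the guards. Applying Lemma~\ref{l-uncross} in this open set, we obtain a recovery sequence for $\bnu$ carried by families $\cB_n$ of pairwise disjoint simple closed polygons which miss the guards. Lemma~\ref{l-closed} gives a decomposition $\zeta$ of $\bnu$, concentrated on a set $\cG_c$ of limits of sequences $\gamma_n\in\cB_n$.

By Lemma~\ref{l-open}(a), $\eta^o+\zeta$ is a decomposition of $\bmu$. Take finitely many distinct curves of $\cG_o\cup\cG_c$, and $\eps$ smaller than half of their mutual distances. For large $n$, each open one is $\eps$-close to a guard and each closed one is $\eps$-close to a curve of $\cB_n$. These approximating curves are simple and distinct, hence pairwise disjoint. So $\cG_o\cup\cG_c$ is non-crossing.
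\end{proof}

\begin{proof}[Proof of Main Theorem (ii)]
Let $\bnu$ be given by Theorem~\ref{t-PS} and apply (i) to $\bmu-\bnu$. Almost every curve of the resulting decomposition is injective. Otherwise we could choose a closed subpath, of length in $(0,\ell(\gamma)]$, on each curve $\gamma$ in a set of positive measure. The superposition of these subpaths would be a non-zero divergence-free subcurrent of $\bmu-\bnu$. It remains to add the decomposition of $\bnu$ given by Proposition~\ref{p-jordan}.
\end{proof}

\section{Non-crossing curves do not branch}

Let $\cN(\bmu)$ be the set of decompositions $\eta$ of $\bmu$ such that $\eta\otimes\eta$-a.e.\ pair of curves does not cross. If $\bmu$ has no bottlenecks, its decompositions have no atoms by Lemma~\ref{l-nobottle}(a). In this case $\cN(\bmu)$ contains all non-crossing decompositions, and in particular it is not empty.

A \emph{chord} of an open disc $D$ is a rectifiable path which has two distinct endpoints on $\partial D$ and otherwise lies in $D$. We call its initial point the \emph{entry} and its final point the \emph{exit}.

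\begin{proposition}\label{p-branch}
Suppose that $\bmu$ has no bottlenecks and let $\eta\in\cN(\bmu)$. Then $\eta$ is concentrated on a Borel set $\cG$ with the following properties.
\begin{enumerate}
\item[(a)] Let $\gamma,\sigma\in\cG$, $t\in I_\gamma$, $s\in\bar I_\sigma$ and $\gamma(t)=\sigma(s)$. Then $\gamma(t+u)=\sigma(s+u)$ whenever $t+u\in\bar I_\gamma$ and $s+u\in\bar I_\sigma$.
\item[(b)] For each $\gamma\in\cG$, $\eta$-a.e.\ curve avoids $\gamma^\circ$.
\item[(c)] For each $\gamma\in\cG$, the set $\gamma^\circ$ is a countable union of sets $[\alpha]\cap D$, where $\alpha$ is an injective chord of a disc $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. Choice of $\cG$.} Fix $z\in\R^2$ and a curve $\gamma$ tangent to $\bmu$. The Lipschitz function $|\gamma(\cdot)-z|$ maps null sets, and its set of critical points, to null sets. So for a.e.\ $r$ the circle $\partial B_r(z)$ misses $\gamma_\pm$, and at every time at which $\gamma$ meets this circle, $\gamma'$ exists, equals $\tau(\gamma)$ and is transversal to it. By Fubini's theorem there is a countable base $\mathcal D$ of open discs whose boundaries have these properties for $\eta$-a.e.\ $\gamma$.

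For such a curve and $D\in\mathcal D$, the field $\tau$ points inwards where $\gamma$ enters $D$ and outwards where it leaves. So each passage of $\gamma$ through $D$ is a chord. There are finitely many of them per period, and every $t\in I_\gamma$ is an inner time of a chord of some $D\in\mathcal D$.

Fix $D\in\mathcal D$. Choose a curve according to a finite measure equivalent to $\eta$, and then one of its chords in $D$, if there are any, uniformly at random. This defines a finite measure $\eta_D$ on chords. By Lemma~\ref{l-nobottle}(a) the distribution of the entry has no atoms. For a non-atomic measure on a circle, almost every point $p$ is such that all arcs with endpoint $p$ have positive measure. We apply this to the restrictions of $\eta_D$ to the sets of a countable base of $C([0,1];\R^2)$. It follows that $\eta_D$-a.e.\ chord $\alpha$ is \emph{two-sided}: each neighbourhood of $\alpha$ contains two sets of chords of positive measure, with entries on opposite sides of the entry of $\alpha$.

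Let $\cG$ be a Borel set of full measure of curves $\gamma$ with the following properties: $\gamma$ is tangent to $\bmu$, it meets the circles as above, all its chords are two-sided, and $\eta$-a.e.\ curve does not cross $\gamma$.

\emph{Step 2. Separation.} Close a chord $\beta$ of $D$ to a loop $\hat\beta$ as follows: go radially from its exit to the concentric circle of double radius, then counterclockwise along this circle, then radially to its entry. Let $w_\beta$ be the winding number of $\hat\beta$. Deforming $\beta$ to a segment, we see that $w_\beta=1$ on the open arc of $\partial D$ which runs counterclockwise from the exit to the entry, and $w_\beta=0$ on the other open arc.

In Steps 2--4, $\alpha$ is a chord of $\gamma\in\cG$ in $D\in\mathcal D$, with entry $p$ and exit $q$. We claim:
\begin{itemize}
\item[$(*)$] for every $y\in D\setminus[\alpha]$ and every $\eta$-null set $N$, some curve in $\cG\setminus N$ has a chord $\beta$ in $D$ with $p,q,y\notin[\beta]$ and $w_\beta(p)\ne w_\beta(y)$.
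\end{itemize}
Indeed, by Step 1 and Lemma~\ref{l-nobottle}(a) there are chords $\beta^+,\beta^-$ of curves in $\cG\setminus N$ which avoid $p$ and $q$, are as close to $\alpha$ as we wish, and enter on opposite sides of $p$. Then $w_{\beta^+}(y)=w_\alpha(y)=w_{\beta^-}(y)$, whereas $w_{\beta^+}(p)\ne w_{\beta^-}(p)$. So one of them satisfies $(*)$.

\emph{Step 3. Let $\sigma_0$ be a subpath of $\sigma\in\cG$ which lies in $D$ and meets $[\alpha]$. Then $[\sigma_0]\subset[\alpha]$.} Suppose that $x\in[\sigma_0]\cap[\alpha]$ and $y\in[\sigma_0]\setminus[\alpha]$. Take $\beta$ from $(*)$ so that it avoids $x$ and crosses neither $\alpha$ nor $\sigma_0$. Both $\alpha$ and $\sigma_0$ have positive distance from the closing path of $\beta$. If one of them joined two points with different values of $w_\beta$, it would meet $\beta$. By stability of winding numbers it would still do so after small perturbations of both paths, so it would cross $\beta$. Hence $w_\beta(p)=w_\beta(x)=w_\beta(y)$, contradicting $(*)$.

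\emph{Step 4. The chord $\alpha$ is injective.} Otherwise it has a closed subpath of positive length. This subpath is tangent to $\bmu$, so it induces a non-zero measure. By Green's formula it has non-zero winding number around some $y\in D\setminus[\alpha]$. Thus $y$ lies in a bounded component $U$ of $\R^2\setminus[\alpha]$.

Take $\beta$ from $(*)$. If $\beta$ met $\alpha$, Step 3 would give $[\beta]\subset[\alpha]$, which is impossible since $\beta$ avoids $p$ and $q$. So $\hat\beta$ lies in the unbounded component of $\R^2\setminus[\alpha]$. It therefore misses the connected set $U\cup[\alpha]$, and $w_\beta(p)=w_\beta(y)$. This again contradicts $(*)$. Property (c) follows.

\emph{Step 5. Proof of (a) and (b).} Under the assumptions of (a), Steps 3 and 4 give $\sigma(s+u)=\gamma(t+k(u))$ for small admissible $u$, with $k$ continuous and $k(0)=0$. Both curves have unit speed and are locally injective at interior times, so $k(u)=\pm u$. Tangency to $\bmu$ gives $k(u)=u$. Thus the set of $u$ with $\gamma(t+u)=\sigma(s+u)$ is open and closed in the interval $\{u:t+u\in I_\gamma,\ s+u\in\bar I_\sigma\}$, and (a) follows by continuity.

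By (a), if $\sigma\in\cG$ meets $\gamma^\circ$, then $\sigma^\circ$ contains $\gamma(t)$ for some rational $t$. So (b) follows from Lemma~\ref{l-nobottle}(a).
\end{proof}

In particular, if $\bmu$ has no bottlenecks, a decomposition belongs to $\cN(\bmu)$ if and only if almost every pair of its curves has disjoint interiors.

\section{Barriers and comparison of decompositions}\label{s-barrier}

An injective chord $\alpha$ of a disc $D$ is a \emph{barrier} for $\bmu$ if
\[
\dive(\one_U\bmu)=\one_U\dive\bmu\quad\text{in }D
\]
for both components $U$ of $D\setminus[\alpha]$. This condition is linear in $\bmu$ and does not refer to a decomposition. By Lemma~\ref{l-local}, it holds if almost every curve of some decomposition avoids $[\alpha]\cap D$. We now prove a converse for decompositions in $\cN(\bmu)$. The point is to exclude that flux crosses $\alpha$ in both directions and cancels.

\begin{proposition}\label{p-barrier}
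Suppose that $\bmu$ has no bottlenecks, that $\eta\in\cN(\bmu)$ and that $\alpha$ is a barrier for $\bmu$ in $D$. Then $\eta$-a.e.\ curve avoids $[\alpha]\cap D$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l-nobottle}(b) we have $|\bmu|([\alpha])=0$. Adding the two barrier identities then gives $|\rho|([\alpha]\cap D)=0$. Let $\cG$ be as in Proposition~\ref{p-branch}, and suppose that the conclusion fails.

\emph{Step 1. A compact family of paths leaving $\alpha$.} By \eqref{e-length} almost every curve spends no time on $[\alpha]$. If such a curve meets $[\alpha]\cap D$, it has a non-trivial subpath with one endpoint on $[\alpha]\cap D$ and all other points in a component $U$ of $D\setminus[\alpha]$. Replacing $\bmu$ by $-\bmu$ and reversing all curves if necessary, we may assume that for a set of curves of positive measure this subpath starts on $\alpha$, with the same $U$.

By the Schoenflies theorem there is a homeomorphism $h\colon[0,1]^2\to\overline U$ which maps the bottom side onto $[\alpha]$. For $c\in(0,1)$ put
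\[
V:=h\big((0,1)\times(0,c)\big),\qquad W:=D\setminus h\big([0,1]\times[c,1]\big).
\]
Both sets are open. Call a subpath of $\gamma\in\cG$ a \emph{riser} if it starts on $[\alpha]\cap D$, ends on $h((0,1)\times\{c\})$ at a time in $I_\gamma$, and lies in $V$ in between. Its initial point is its \emph{foot} and its final point is its \emph{top}. Fix $c$ so small that the curves having a riser form a set of positive measure.

By Proposition~\ref{p-branch}(a), risers are injective, and two risers which meet outside $[\alpha]$ coincide. So there is at most one riser with top $h(u,c)$, and we denote it by $\beta_u$. It cuts the Jordan domain $V$ into two components. Let $V_u$ be the one adjacent to $h(\{0\}\times[0,c])$. For $u<v$ we have $V_u\cup([\beta_u]\cap V)\subset V_v$.

Choose a riser on each curve that has one and apply Lusin's theorem. We obtain a compact set of risers such that the curves containing one of them form a set of positive measure. The top depends continuously and injectively on the riser. So this compact set is $\{\beta_u:u\in C\}$, where $C\subset(0,1)$ is compact and $u\mapsto\beta_u$ is continuous on $C$. Put
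\[
K:=V\cap\bigcup_{u\in C}[\beta_u].
\]

\emph{Step 2. For each $u\in C$ we have $\dive(\one_{V_u}\bmu)=\one_{V_u}\rho$ in $W$.} The part of $\partial V_u$ in $W\setminus[\alpha]$ is $[\beta_u]\cap V$, and almost every curve avoids it by Proposition~\ref{p-branch}(b). So the identity holds in $W\setminus[\alpha]$ by Lemma~\ref{l-local}. Near a point of $[\alpha]\cap D$ other than the foot of $\beta_u$, the set $V_u$ coincides with $U$ or with $\emptyset$, so the identity holds there since $\alpha$ is a barrier. Lemma~\ref{l-nobottle}(c) extends it across the foot.

\emph{Step 3. We have $\dive(\one_K\bmu)=\one_K\rho$ in $W$.} Let $a:=\min C$ and $b:=\max C$, and let $(a_j,b_j)$ be the components of $[a,b]\setminus C$. For $x\in V\setminus K$ the function $u\mapsto\one_{V_u}(x)$ is non-decreasing and locally constant on $C$. Hence it is either constant or it jumps across exactly one of the gaps $(a_j,b_j)$. For $x\in[\beta_v]\cap V$ this function is the indicator of $\{u>v\}$. Therefore
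\[
\one_K=\one_{V_b}-\one_{V_a}-\sum_j\big(\one_{V_{b_j}}-\one_{V_{a_j}}\big)
\]
outside the countably many sets $[\beta_v]\cap V$ with $v\in\{a,b,a_j,b_j\}$. Almost every curve avoids these sets, so they are null for $|\bmu|$ and $|\rho|$. The claim follows from Step 2 by dominated convergence.

\emph{Step 4. Conclusion.} Take $\phi\in C_c^\infty(W)$ equal to $1$ on the compact set of the feet of $\beta_u$, $u\in C$. Note that $\phi$ vanishes at the tops.

By Proposition~\ref{p-branch}(a), a curve $\gamma\in\cG$ which meets $K$ follows the corresponding riser, in both directions, until either the riser or $\gamma$ ends. So the set of times at which $\gamma$ is in $K$, taken modulo $\ell(\gamma)$ if $\gamma$ is closed, is a countable disjoint union of intervals. On each of them $\gamma$ starts at a foot or at $\gamma_-\in K$, and it ends at a top or at $\gamma_+\in K$. Let $n(\gamma)$ be the number of intervals which start at a foot. Then
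\[
\int_K\nabla\phi\cdot d\bmu_\gamma+(\one_K\phi)(\gamma_-)-(\one_K\phi)(\gamma_+)=-n(\gamma).
\]
By Step 3 the left-hand side has $\eta$-integral zero. By Step 1, $n\ge1$ on a set of positive measure. This is a contradiction.
\end{proof}

\begin{corollary}\label{c-compare}
Suppose that $\bmu$ has no bottlenecks and let $\eta,\eta'\in\cN(\bmu)$. Then $\eta\otimes\eta'$-a.e.\ pair of curves has disjoint interiors. In particular $\frac12(\eta+\eta')\in\cN(\bmu)$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{p-branch} to $\eta'$. By (b), (c) and Lemma~\ref{l-local}, the interior of $\eta'$-a.e.\ curve is a countable union of sets $[\alpha]\cap D$ in which $\alpha$ is a barrier for $\bmu$. By Proposition~\ref{p-barrier}, $\eta$-a.e.\ curve avoids this interior.
\end{proof}

Proposition~\ref{p-branch}(a), applied to $\frac12(\eta+\eta')$, now shows that $\eta$ and $\eta'$ follow the same trajectories.

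\section{Laminar decompositions I: existence}

In this section and the next, $\bmu$ has no bottlenecks. For $\eta\in\cN(\bmu)$ define
\[
\mathcal E(\eta):=\int_{\Gamma_o}\psi(\ell(\gamma))\,d\eta(\gamma),\qquad\psi(l):=\frac l{1+l}.
\]
The function $\psi$ is bounded, strictly increasing and strictly concave.

\begin{lemma}\label{l-min}
The functional $\mathcal E$ attains its minimum on $\cN(\bmu)$.
\end{lemma}

\begin{proof}
A minimizing sequence $(\eta_n)$ is a recovery sequence. Let $\eta^o$, $\bmu^o$ and $\bnu$ be given by Lemma~\ref{l-open}. The measure $\bnu$ is a subcurrent of $\bmu$, and $\bmu^o+\bmu$ is a subcurrent of $2\bmu$, so neither has bottlenecks. Take any $\zeta\in\cN(\bnu)$. Then $\eta:=\eta^o+\zeta$ is a decomposition of $\bmu$. Since $\zeta(\Gamma_o)=0$ and the length is lower semicontinuous, $\int_{\Gamma_o}\psi(\ell)\,d\eta\le\inf\mathcal E$. It remains to show that $\eta\in\cN(\bmu)$.

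By Corollary~\ref{c-compare} the set of crossing pairs is null for $\eta_n\otimes\eta_n$ and for $\eta_n\otimes\eta_1$. Crossing is an open condition, so this set is also null for $\eta^o\otimes\eta^o$ and for $\eta^o\otimes\eta_1$. Thus $\eta^o+\eta_1\in\cN(\bmu^o+\bmu)$.

By Proposition~\ref{p-branch}, the interior of $\eta^o$-a.e.\ curve is a countable union of sets $[\alpha]\cap D$, each avoided by $(\eta^o+\eta_1)$-a.e.\ curve. Each such $\alpha$ is a barrier for $\bmu^o$ and for $\bmu$, hence for $\bnu$. By Proposition~\ref{p-barrier}, $\zeta$-a.e.\ curve avoids $[\alpha]\cap D$. So $\eta^o\otimes\zeta$-a.e.\ pair has disjoint interiors, and $\eta\in\cN(\bmu)$.
\end{proof}

\begin{proof}[Proof of existence in Main Theorem (iii)]
Let $\eta$ minimize $\mathcal E$ on $\cN(\bmu)$ and let $\cG$ be as in Proposition~\ref{p-branch}.

\emph{Step 1. The curves can be taken simple.} Suppose that the non-injective open curves have positive measure. From each of them cut out a closed subpath of positive length, and keep it as a separate closed curve. This gives a decomposition with a smaller value of $\mathcal E$. The interiors of the two pieces lie in the interior of the original curve, so almost every pair still has disjoint interiors. This contradicts minimality.

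If $\gamma\in\cG$ is closed and $\gamma(t)=\gamma(t')$, then $t'-t$ is a period of $\gamma$ by Proposition~\ref{p-branch}(a). So $\gamma$ runs $k$ times around a simple closed curve, for some $k\ge1$. At the end of the proof we replace $\gamma$ by that curve and multiply its weight by $k$. This does not change the interiors.

\emph{Step 2. Partial overlaps are negligible.} Let $B$ be the set of pairs $(\gamma,\sigma)\in\Gamma_o\times\Gamma_o$ for which there are $t\in I_\gamma$ and $s\in I_\sigma$ with
\[
\gamma(t)=\sigma(s),\qquad t>s,\qquad\ell(\gamma)-t<\ell(\sigma)-s .
\]
It is Borel, being the projection of a Borel set with $\sigma$-compact sections. Suppose that $\pi(B)>0$ for a measure $\pi$ with both marginals equal to $\eta\rest\Gamma_o$.

For $(\gamma,\sigma)\in B$ choose such $t,s$ and exchange the tails. Let $\gamma^*$ be $\gamma|_{[0,t]}$ followed by $\sigma|_{[s,\ell(\sigma)]}$, and let $\sigma^*$ be $\sigma|_{[0,s]}$ followed by $\gamma|_{[t,\ell(\gamma)]}$. Since $\rho^+\perp\rho^-$, these curves are open for $\pi$-a.e.\ pair. The measure
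\[
\tilde\eta:=\eta+\frac12\int_B(\delta_{\gamma^*}+\delta_{\sigma^*}-\delta_\gamma-\delta_\sigma)\,d\pi(\gamma,\sigma)
\]
is non-negative and is a decomposition of $\bmu$. The interiors of $\gamma^*$ and $\sigma^*$ lie in $\gamma^\circ\cup\sigma^\circ$, and the marginals of $\pi$ are dominated by $\eta$. Hence $\tilde\eta\otimes\tilde\eta$-a.e.\ pair has disjoint interiors, and $\tilde\eta\in\cN(\bmu)$.

The exchange preserves the sum of the two lengths, and $\ell(\gamma^*)>\max\{\ell(\gamma),\ell(\sigma)\}$. By strict concavity $\mathcal E(\tilde\eta)<\mathcal E(\eta)$, a contradiction. By Theorem~\ref{t-Kel} we can therefore remove a null set from $\cG$ so that $B\cap(\cG\times\cG)=\emptyset$.

\emph{Step 3. Nesting.} Let $\gamma,\sigma\in\cG$ and $\gamma(t)=\sigma(s)$ with $t\in I_\gamma$, $s\in I_\sigma$. The intervals $I_\gamma-t$ and $I_\sigma-s$ are nested. This is trivial if one of the curves is closed, and otherwise it holds because neither $(\gamma,\sigma)$ nor $(\sigma,\gamma)$ lies in $B$. By Proposition~\ref{p-branch}(a), $\gamma^\circ$ and $\sigma^\circ$ are nested.
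\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-leaves}]
Let $\eta$ be a decomposition concentrated on a laminar family of curves tangent to $\bmu$. For $\gamma$ in this family, the interiors which contain $\gamma^\circ$ form a chain. Call their union the leaf of $\gamma$. If two leaves meet, their chains have a common member, so the leaves coincide. The union of the leaves carries $|\bmu|$ by \eqref{e-length}. If $g$ takes the value $g_\gamma$ on $\gamma^\circ$, then $g\bmu=\int g_\gamma\bmu_\gamma\,d\eta$, and the bound follows from \eqref{e-dec2}.
\end{proof}

\section{Laminar decompositions II: uniqueness}

We start with a fact about intervals.

\begin{lemma}\label{l-intervals}
Let $r>0$ and $Q:=r(\mathbb Q\cap[0,1])$. Let $\mathcal J$ be a family of bounded open intervals such that none of them contains $[0,r]$, and any two are nested or have disjoint closures. If $P$ is a probability measure concentrated on $\mathcal J$, then $\inf_{u\in Q}P\{J:u\in J\}=0$.
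\end{lemma}

\begin{proof}
Suppose that the infimum is positive. Let $c\in(0,r]$ be the supremum of the right endpoints of the intervals of $\mathcal J$ containing $0$. No $J\in\mathcal J$ contains $c$. Indeed, such a $J$ would meet some $J'\in\mathcal J$ with $0\in J'$. Since $c\notin J'$, we would have $J'\subset J$, contrary to the definition of $c$.

Some interval contains $r$, so $c<r$. Let $u\in Q$ tend to $c$ from the left and from the right. By dominated convergence, $\mathcal J$ contains an interval with right endpoint $c$ and an interval with left endpoint $c$. This contradicts the assumption on $\mathcal J$.
\end{proof}

\begin{proof}[Proof of uniqueness in Main Theorem (iii)]
Let $\eta$ and $\eta'$ be laminar decompositions. They belong to $\cN(\bmu)$ by Remark~\ref{r-lam}. By Corollary~\ref{c-compare} we can apply Proposition~\ref{p-branch} to $\frac12(\eta+\eta')$ and obtain a set $\cG$ which carries both. Let $\cG_0\subset\cG$ be a laminar Borel set carrying $\eta$. Since $\rho^+\perp\rho^-$, we may assume that no initial point of an open curve of $\cG_0$ is the final point of another.

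For $r>0$ define a finite measure on $C([0,r];\R^2)$ by
\[
M_r:=\int_{\Gamma_o}\int_0^{(\ell(\gamma)-r)^+}\delta_{\gamma(s+\cdot)}\,ds\,d\eta+\int_{\Gamma_c}\int_0^{\ell(\gamma)}\delta_{\gamma(s+\cdot)}\,ds\,d\eta=:M_r^o+M_r^c,
\]
and define $M_r'$ in the same way from $\eta'$.

\emph{Step 1. $M_r=M_r'$.} By symmetry it suffices to prove that $M_r'\le M_r$. If this fails, there is a compact set $A$ such that $\kappa:=(M_r'-M_r)\rest A$ is non-negative and non-zero. We may assume that each $\alpha\in A$ has the form $\sigma(s+\cdot)$ with $\sigma\in\cG$ and $[s,s+r]\subset I_\sigma$.

For $\gamma\in\cG_0$ and $s\in\R$ put $J:=I_\gamma-s$. Say that $(\gamma,s)$ \emph{fits} $\alpha\in A$ if $\alpha(u)=\gamma(s+u)$ for some $u\in J\cap[0,r]$. By Proposition~\ref{p-branch}(a) this equality then holds on $\bar J\cap[0,r]$, and each pair fits at most one $\alpha$.

Restrict $\eta\otimes\Leb^1$ to the pairs which fit some $\alpha\in A$ and satisfy $J\not\supset[0,r]$. Let $P$ be the image of this measure under $(\gamma,s)\mapsto(\alpha,J)$. For such pairs $\gamma$ is open and an endpoint of $J$ lies in $[0,r]$, so $\|P\|\le2r\eta(\Gamma_o)<\infty$.

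Let $B\subset A$ be Borel, let $u\in[0,r]$ and put $B_u:=\{\alpha(u):\alpha\in B\}$. Using \eqref{e-length} first for $\eta'$ and then for $\eta$, we get
\[
M_r'(B)\le|\bmu|(B_u)=M_r(B)+P\{(\alpha,J):\alpha\in B,\ u\in J\}.
\]
In the last equality we have split the pairs $(\gamma,s)$ with $\gamma(s+u)\in B_u$ according to whether $J$ contains $[0,r]$ or not. Disintegrate $P=\int\delta_\alpha\otimes P_\alpha\,d\pi(\alpha)$ with respect to its first marginal $\pi$. The inequality shows that $\kappa\ll\pi$ and that
\begin{equation}\label{e-density}
\frac{d\kappa}{d\pi}(\alpha)\le\inf_{u\in Q}P_\alpha\{J:u\in J\}\qquad\text{for $\pi$-a.e.\ }\alpha .
\end{equation}

Consider two pairs $(\gamma,s)$ and $(\tilde\gamma,\tilde s)$, with $\gamma$ and $\tilde\gamma$ open, which fit the same $\alpha$. Let $J$ and $\tilde J$ be their intervals.
\begin{itemize}
\item Suppose that $J\cap\tilde J\ne\emptyset$. The intervals $J$, $\tilde J$, $[0,r]$ meet pairwise, so they have a common point. Hence $\gamma(s+\cdot)=\tilde\gamma(\tilde s+\cdot)$ wherever both are defined. By laminarity we have, say, $\gamma^\circ\subset\tilde\gamma^\circ$. Since $\tilde\gamma$ is injective, its endpoints are not in $\gamma^\circ$. So no endpoint of $\tilde J$ lies in $J$, and $J\subset\tilde J$.
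\item Suppose that $J\cap\tilde J=\emptyset$. A common endpoint $c$ would lie in $[0,r]$, and $\alpha(c)$ would be the final point of one curve and the initial point of the other. This has been excluded, so the closures are disjoint.
\end{itemize}
Thus Lemma~\ref{l-intervals} applies to $\pi$-a.e.\ $P_\alpha$, and \eqref{e-density} gives $\kappa=0$, a contradiction.

\emph{Step 2. The measures $M_r$ determine the closed part of $\eta$.} We have $\|M_r^o\|\to0$ as $r\to\infty$. Hence $M_R^c$ is the limit, as $r\to\infty$, of the images of $M_r$ under restriction to $[0,R]$. So all $M_R^c$, and with them all $M_R^o$, are determined. The $M_R^c$ determine the measure $\int_{\Gamma_c}\int_0^{\ell(\gamma)}\delta_{\gamma(s+\cdot)}\,ds\,d\eta$ on $C([0,\infty);\R^2)$. Since the curves are simple, $\ell(\gamma)$ is the least period of $\gamma(s+\cdot)$. Dividing by it, we recover $\eta\rest\Gamma_c$ up to the choice of base points.

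\emph{Step 3. They also determine the open part.} Let $F$ be bounded and continuous on $C([0,1];\R^2)$ and let $\chi\in C_c([0,\infty))$. For $a,b\ge0$ the number
\begin{align*}
G(a,b)&:=\int_{\Gamma_o}\iint_{a<t<t'<\ell(\gamma)-b}F(\gamma|_{[t,t']})\,\chi(t'-t)\,dt\,dt'\,d\eta\\
&=\int_0^\infty\chi(r)\int F(\alpha|_{[a,a+r]})\,dM^o_{a+r+b}(\alpha)\,dr
\end{align*}
is determined by the measures $M_R^o$. The combination $G(0,0)-G(\eps,0)-G(0,\eps)+G(\eps,\eps)$ retains only the times $t\le\eps$ and $t'\ge\ell(\gamma)-\eps$. Divided by $\eps^2$, it tends to $\int_{\Gamma_o}F(\gamma)\chi(\ell(\gamma))\,d\eta$ as $\eps\to0$, by dominated convergence. Hence $\eta\rest\Gamma_o=\eta'\rest\Gamma_o$.
\end{proof}

\section{Examples}

\begin{example}[Simple curves may be forced to cross]\label{x-1}
For $s\in[1,2]$ let $T_s$ be the closed triangular curve through $0$, $(-s,s^2)$ and $(-s,-s^2)$, in this order. For $|\theta|\le\frac12$ let $S_\theta$ be the segment from $-\frac12(1,\theta)$ to $\frac12(1,\theta)$. Any two of these curves meet only at the origin. The measure
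\[
\bmu:=\int_1^2\bmu_{T_s}\,ds+\int_{-1/2}^{1/2}\bmu_{S_\theta}\,d\theta
\]
has a compactly supported density $b$ with $|b(x)|\le C/|x|$. So $b\in L^p$ for all $p<2$, and the origin is the only bottleneck. The measures $\rho^+$ and $\rho^-$ are concentrated on the left and on the right ends of the segments, respectively.

Away from the origin, the labels $s=\max\{|x_1|,|x_2/x_1|\}$ and $\theta=x_2/x_1$ are locally Lipschitz on the respective parts of the support. Their derivative in the direction $\tau$ vanishes $|\bmu|$-a.e. Hence, away from the origin, almost every curve of any decomposition runs along the curves $T_s$ and $S_\theta$.

Consider a decomposition into simple curves. An open curve cannot enter a triangle, since it would then visit the origin twice. So the open curves go from a left end through the origin to a right end, and the triangles occur as closed curves. Each open curve starts inside all the triangles and ends outside them, so it crosses all of them. Thus no decomposition into simple curves is non-crossing, and in particular none is laminar.
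\end{example}

\begin{example}[Non-uniqueness with bottlenecks]\label{x-2}
Let $\bmu$ be induced by the unit circle, run counterclockwise, together with the ellipse $x_1^2+4x_2^2=1$, run clockwise. These two curves form a non-crossing decomposition into simple closed curves. The boundaries of the two crescents between them form another one.
\end{example}

\begin{example}[Crossings without bottlenecks]\label{x-3}
Let $\kappa$ be a non-atomic probability measure on $[0,\frac12]$ which is singular with respect to $\Leb^1$. Let $Q_s$ be the boundary of $[s,s+1]^2$, run counterclockwise, and put $\bmu:=\int\bmu_{Q_s}\,d\kappa(s)$. The contributions of the four sides are mutually singular. So this formula is a decomposition of a divergence-free measure into simple closed curves, and any two distinct curves $Q_s$ cross. On the other hand $|\bmu|(B_r(x))=o(r)$ for every $x$, because $\kappa$ has no atoms. So $\bmu$ has no bottlenecks, and it also has a laminar decomposition.
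\end{example}

\appendix

\section{Non-crossing Jordan curves for divergence-free measures}

The following decomposition is the one by level sets, based on \cite{ACMM} and used in \cite{BVH}. We check that it is non-crossing in the sense of Definition~\ref{d-nc}.

We need these facts from \cite[Theorems 1 and 7, Propositions 6 and 9]{ACMM} and \cite[Sections 2, 5 and 6]{BG}. Sets are taken up to Lebesgue null sets, and $\operatorname{Per}$ denotes the perimeter.
\begin{itemize}
\item A set $E$ of finite perimeter splits uniquely into indecomposable \emph{components} whose perimeters add up to $\operatorname{Per}(E)$. Each indecomposable subset of $E$ lies in one of them. Their essential boundaries lie in that of $E$, up to $\Hau^1$-null sets.
\item Let $A$ be indecomposable with finite measure, and call the components of $\R^2\setminus A$ its \emph{faces}. Exactly one face has infinite measure, and its complement is denoted by $\sat A$. The other faces are the \emph{holes} of $A$.
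\item If $S$ is $\sat A$ or a hole, then $S$ is the domain bounded by a rectifiable Jordan curve $\gamma$, with $\ell(\gamma)=\operatorname{Per}(S)$ and $\nabla^\perp\one_S=\pm\bmu_\gamma$.
\item Every finite divergence-free measure on $\R^2$ equals $\nabla^\perp f$ for some $f\in L^2(\R^2)$.
\end{itemize}

\begin{proposition}\label{p-jordan}
Every finite divergence-free measure $\bnu$ on $\R^2$ has a non-crossing decomposition into simple closed curves.
\end{proposition}

\begin{proof}
\emph{Step 1. The decomposition.} Write $\bnu=\nabla^\perp f$. Put $E_t:=\{f>t\}$ for $t>0$ and $E_t:=\{f<t\}$ for $t<0$. By the coarea formula,
\begin{align*}
\bnu&=\int_\R\sign(t)\sum_A\Big(\nabla^\perp\one_{\sat A}-\sum_H\nabla^\perp\one_H\Big)dt,\\
\|\bnu\|&=\int_\R\sum_A\Big(\operatorname{Per}(\sat A)+\sum_H\operatorname{Per}(H)\Big)dt,
\end{align*}
where $A$ ranges over the components of $E_t$ and $H$ over the holes of $A$.

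To check measurability, regard sets of finite measure as elements of $L^1$. The decomposable sets form a Borel set, being the projection of a Borel set with $\sigma$-compact sections. An indecomposable $A\subset E$ of positive measure is a component of $E$ exactly when $\operatorname{Per}(E)=\operatorname{Per}(A)+\operatorname{Per}(E\setminus A)$. By the Lusin--Novikov theorem, the components and their holes can thus be enumerated by Borel functions of $t$. Choosing parametrizations of the boundaries, we obtain a decomposition of $\bnu$ into simple closed curves.

\emph{Step 2. The enclosed domains are nested or disjoint.} Let $A$ and $B$ be components of $E_s$ and $E_t$. They are nested or disjoint, because $E_s$ and $E_t$ are. It suffices to show, for a face $F$ of $A$ and a face $G$ of $B$, that one of the sets $F\cap G$, $F\setminus G$, $G\setminus F$ and $\R^2\setminus(F\cup G)$ is null. Indeed, this property is preserved when $F$ or $G$ is replaced by its complement, and for Jordan domains it means that they are nested or disjoint.

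If $G$ misses $A$, it lies in a single face of $A$, and we are done. The same holds if $F$ misses $B$. These cases cover nested $A$ and $B$. In the remaining case $A$ and $B$ are disjoint, $B\subset F$ and $A\subset G$. Every face $F'\ne F$ of $A$ then lies in a face $G'$ of $B$. If $G'\ne G$, then $G'$ in turn lies in a face of $A$, so $F'=G'$. The disjoint sets $F'$, $A$ and $B$ would then all have density $\frac12$ at $\Hau^1$-a.e.\ point of the essential boundary of $F'$, which is impossible. Hence $F'\subset G$, and $F\cup G=\R^2$.

\emph{Step 3. Pulling the curves apart.} Take finitely many of the curves and order them by decreasing enclosed area. We treat them in turn. By the Schoenflies theorem, the closed domain bounded by the current curve embeds into its own interior by a map arbitrarily close to the identity. Apply this map to the current curve and to all later curves whose domains it contains. At the end the curves are simple, pairwise disjoint and arbitrarily close to the original ones.
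\end{proof}

\end{document}
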